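# A tangent-line proof of the sharp comparison between half-space depth and the Cramér transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pafis proved that the half-space depth and the Cramér transform of a convex body $K\subseteq\mathbb R^n$ satisfy $q_K\ge c\,n^{-1/2}e^{-\Lambda_K^*}$. We give a short proof that uses only the Brunn–Minkowski inequality, one tangent line and one Gamma integral. It also yields the best constant in every dimension, which is $n^n/(e^n\,n!)$. The same proof gives the best constant for $s$-concave measures.

## 1. Introduction

Let $X$ be a random vector in $\mathbb R^n$ with law $\mu$. The *half-space depth* of a point $x$ is
$$
q_\mu(x)=\inf\{\mu(H): H\text{ is a closed half-space containing }x\},
$$
and the *Cramér transform* of $\mu$ is
$$
\Lambda_\mu^*(x)=\sup_{\theta\in\mathbb R^n}\bigl\{\langle\theta,x\rangle-\log\mathbb E e^{\langle\theta,X\rangle}\bigr\}.
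$$
In the first definition it suffices to consider half-spaces with $x$ on their boundary. The definitions can therefore be written as
$$
q_\mu(x)=\inf_{|u|=1}\mathbb P\bigl(\langle u,X-x\rangle\le0\bigr),
\qquad
e^{-\Lambda_\mu^*(x)}=\inf_{\theta\in\mathbb R^n}\mathbb E e^{\langle\theta,X-x\rangle}.
\tag{1}
$$
When $\mu$ is the uniform probability measure on a convex body $K$, we write $q_K$ and $\Lambda_K^*$.

For real $m\ge1$ put
$$
A_m=\frac{e^m\,\Gamma(m+1)}{m^m}.
$$
Stirling's formula gives $\sqrt{2\pi m}\le A_m\le e^{1/(12m)}\sqrt{2\pi m}<3\sqrt m$.

**Theorem 1.** *For every convex body $K\subseteq\mathbb R^n$ and every $x\in\operatorname{int}K$,*
$$
q_K(x)\le e^{-\Lambda_K^*(x)}\le A_n\,q_K(x).
\tag{2}
$$
*In particular, $q_K(x)\ge\frac1{3\sqrt n}e^{-\Lambda_K^*(x)}$ and*
$$
\Lambda_K^*(x)\le-\log q_K(x)\le\Lambda_K^*(x)+\tfrac12\log n+\log 3 .
$$

### Previous results

The first inequality in (2) is Chernoff's bound. In the other direction, Brazitikos, Giannopoulos and Pafis [3] proved that $-\log q_K\le\Lambda_K^*+O(\sqrt n)$. Brazitikos and Chasapis [2] proved, for every log-concave $\mu$ and every $\varepsilon\in(0,1)$, that
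$$
e^{-\Lambda_\mu^*(x)}\le\varepsilon^{-1}\bigl(2q_\mu(x)\bigr)^{1-\varepsilon}.
\tag{3}
$$
This estimate is dimension-free, but the bound it gives for $e^{-\Lambda_\mu^*}/q_\mu$ tends to infinity as $q_\mu\to0$.

Theorem 1 with $C\sqrt n$ in place of $A_n$, for an unspecified absolute constant $C$, is the main theorem of Pafis [9, Theorem 1.1]. That paper also treats $s$-concave measures [9, Theorem 4.1], and shows with the Euclidean ball that the order $\sqrt n$ is optimal. Its proof has four ingredients:

1. Grünbaum's inequality, to dispose of half-spaces that contain the barycenter.
2. An exponential change of measure $\mu_\theta$, with $\theta$ chosen by solving a saddle-point equation.
3. The bound $\operatorname{Var}_{\mu_\theta}\langle\theta,X\rangle\le n$, which is the sharp self-concordance estimate for the entropic barrier [4, 5]. In [9] it is derived from the concavity properties of marginal densities and the Prékopa–Leindler theorem.
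4. A lower bound for one-dimensional log-concave densities near their mean [8].

More recently, Giannopoulos and Pafis [7, Theorem 1.3] estimated $q_\mu e^{\Lambda_\mu^*}$ from both sides in terms of the variance in item 3, for all log-concave $\mu$. Together with item 3, this gives Pafis's theorem again. Their proof uses items 1, 2 and 4, as well as third-moment and relative entropy estimates.

### What is new

The proof in Section 2 uses none of these four ingredients. Its only geometric input is the classical Brunn–Minkowski inequality, which is also the starting point of [9]. It has no case distinction and does not differentiate the Laplace transform or the Cramér transform.

The proof also gives a stronger result. The constant $A_n$ is the best possible for every $n$, and $A_{1/s}$ is the best possible for $s$-concave measures (Sections 3 and 4). To my knowledge, these optimal constants had not been determined.

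## 2. Proof of Theorem 1

Let $\mu$ be the uniform probability measure on $K$. The Brunn–Minkowski inequality [11, Theorem 7.1.1] states that, for non-empty compact convex sets $B,C\subseteq K$ and $\lambda\in[0,1]$,
$$
\mu\bigl((1-\lambda)B+\lambda C\bigr)^{1/n}\ge(1-\lambda)\mu(B)^{1/n}+\lambda\mu(C)^{1/n}.
\tag{4}
$$

Fix a unit vector $u$ and put
$$
Y=\langle u,X-x\rangle,\qquad F(t)=\mathbb P(Y\le t),\qquad p=F(0).
$$
Let $[a,b]=\{\langle u,y-x\rangle:y\in K\}$. Since $x\in\operatorname{int}K$, we have $a<0<b$ and $p>0$.

**The tangent line.** For $t\in[a,b]$, the cap $K_t=\{y\in K:\langle u,y-x\rangle\le t\}$ has measure $F(t)$. Since $K$ is convex, $(1-\lambda)K_t+\lambda K_{t'}\subseteq K_{(1-\lambda)t+\lambda t'}$. By (4), the function $n(F/p)^{1/n}$ is therefore concave on $[a,b]$. Its value at the interior point $0$ is $n$, so there is $\tau\in\mathbb R$ such that
$$
n\bigl(F(t)/p\bigr)^{1/n}\le n+\tau t\qquad\text{for all }t\in[a,b].
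\tag{5}
$$

**The integral.** Hyperplanes have measure zero, so $F$ is continuous and $F(Y)$ is uniformly distributed on $[0,1]$. Take $\theta=-\tau u$ in (1), and apply (5) with $t=Y$:
$$
e^{-\Lambda_K^*(x)}
\le\mathbb E e^{-\tau Y}
\le e^n\int_0^1e^{-n(v/p)^{1/n}}\,dv
\le\frac{e^np}{n^n}\int_0^\infty n\,w^{n-1}e^{-w}\,dw
=A_n\,p.
\tag{6}
$$
In the third step we substituted $v=p\,(w/n)^n$ and extended the range of integration. Taking the infimum over $u$ gives $e^{-\Lambda_K^*(x)}\le A_n\,q_K(x)$.

For the other inequality in (2), Markov's inequality gives
$$
q_K(x)\le\mathbb P\bigl(\langle\theta,X-x\rangle\ge0\bigr)\le\mathbb E e^{\langle\theta,X-x\rangle}
$$
for every $\theta$, and we take the infimum over $\theta$. $\qquad\blacksquare$

## 3. The same proof for $s$-concave measures

Let $0<s\le1/n$. A probability measure $\mu$ on $\mathbb R^n$ is *$s$-concave* if it is not carried by a hyperplane and
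$$
\mu\bigl((1-\lambda)B+\lambda C\bigr)^s\ge(1-\lambda)\mu(B)^s+\lambda\mu(C)^s
$$
for all non-empty compact sets $B,C$ and all $\lambda\in[0,1]$. Such a measure has a density (Borell [1]).

**Theorem 2.** *Let $\mu$ be an $s$-concave probability measure whose support is a convex body $K$. For every $x\in\operatorname{int}K$,*
$$
q_\mu(x)\le e^{-\Lambda_\mu^*(x)}\le A_{1/s}\,q_\mu(x).
$$
*In particular, $q_\mu(x)\ge\frac{\sqrt s}{3}e^{-\Lambda_\mu^*(x)}$.*

*Proof.* Put $m=1/s$. Section 2 used three properties of $\mu$: its support is $K$, it vanishes on hyperplanes, and it satisfies (4). All three hold here, with exponent $1/m$ in (4). Hence (5) and (6) hold with $m$ in place of $n$. The last integral in (6) becomes $\int_0^\infty m\,w^{m-1}e^{-w}\,dw=\Gamma(m+1)$. $\qquad\blacksquare$

## 4. The constants are optimal

This section is not needed for Theorems 1 and 2. Inequality (5) is an equality when the caps $K_t$ are dilates of one cone about its apex. This suggests looking near a vertex of a simplex.

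**Proposition 3.** *For every $n\ge1$, the constant $A_n$ in Theorem 1 cannot be decreased. For every $n\ge1$ and $0<s\le1/n$, the constant $A_{1/s}$ in Theorem 2 cannot be decreased.*

*Proof.* Let $m=1/s\ge n$ and $S(y)=y_1+\dots+y_n$. Let $\mu$ have density proportional to $y_1^{m-n}$ on the simplex
$$
K=\{y\in[0,\infty)^n:S(y)\le1\}.
$$
For $m=n$ this is the uniform measure on $K$. For $m>n$ it is $1/m$-concave, by Borell's theorem [1] that a density $f$ on a convex body defines a $1/m$-concave measure whenever $f^{1/(m-n)}$ is concave there. By homogeneity,
$$
\mu(S\le r)=r^m\qquad(0\le r\le1).
\tag{7}
$$

For $t>0$ put
$$
Z_t=\mathbb E e^{-tS(X)},\qquad x_t=Z_t^{-1}\,\mathbb E\bigl[Xe^{-tS(X)}\bigr],\qquad r_t=S(x_t).
$$
The point $x_t$ is the barycenter of a probability density on $K$, so it lies in $\operatorname{int}K$. The half-space $\{S\le r_t\}$ contains $x_t$, so $q_\mu(x_t)\le r_t^m$.

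By the choice of $x_t$, the convex function $\theta\mapsto\mathbb E e^{\langle\theta,X-x_t\rangle}$ has zero gradient at $\theta=-t(1,\dots,1)$. It attains its minimum there, and (1) gives $e^{-\Lambda_\mu^*(x_t)}=e^{tr_t}Z_t$.

By (7), $S(X)$ has density $mr^{m-1}$ on $[0,1]$. Hence, as $t\to\infty$,
$$
t^mZ_t=m\int_0^tw^{m-1}e^{-w}\,dw\longrightarrow\Gamma(m+1),
\qquad
tr_t=\frac{\int_0^tw^me^{-w}\,dw}{\int_0^tw^{m-1}e^{-w}\,dw}\longrightarrow m.
$$
Therefore
$$
\frac{e^{-\Lambda_\mu^*(x_t)}}{q_\mu(x_t)}
\ge\frac{e^{tr_t}\,t^mZ_t}{(tr_t)^m}
\longrightarrow\frac{e^m\,\Gamma(m+1)}{m^m}=A_m.
\qquad\blacksquare
$$

## 5. Related ideas

The idea of bounding $\Lambda_\mu^*$ from below by combining convexity with the distribution of a one-dimensional depth function appears in Brazitikos and Chasapis [2]. They use log-concavity and negative moments of the depth to obtain (3). In our notation, a tangent line to $(1-\varepsilon)\log(F/p)$ at $0$ gives an estimate of their type:
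$$
e^{-\Lambda_\mu^*(x)}\le\int_0^1(p/v)^{1-\varepsilon}\,dv=\frac{p^{1-\varepsilon}}{\varepsilon}.
$$
This integrand is not integrable on $(0,\infty)$, which is why the bound is not linear in $p$. With the function $n(F/p)^{1/n}$, the corresponding integral over $(0,\infty)$ converges, and scaling makes it a constant multiple of $p$. The $\sqrt n$ in the theorem is then the square root in Stirling's formula.

The concavity of $F^{1/n}$ is classical. Our argument is close in spirit to the short proof of Grünbaum's inequality for $s$-concave measures by Jensen's inequality, due to Fradelizi, Langharst, Liu, Marín Sola and Tang [6].

The constant $\Gamma(m+1)(e/m)^m$ also occurs in Pinelis's tail comparison inequalities [10]. There, log-concave tails are compared with bounds obtained from power moments. In (6), the roles of the power and the exponential are exchanged.
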